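\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}

\title{Feige's inequality from Jensen's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary one-page proof that a sum of \(n\) independent nonnegative random variables of mean one stays below \(n+\delta\) with probability at least \(\delta\left(\frac{n}{n+\delta}\right)^n\), for \(0<\delta\le1\). The case \(\delta=1\) is the sharp form of Feige's conjecture. The proof uses only averaging, Jensen's inequality and the AM--GM inequality. It treats arbitrary distributions directly and takes the variables in their given order. A variant recovers Ling's sharp bound for every \(\delta>0\).
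\end{abstract}

\maketitle

\section{Introduction}

Let \(S\) be a sum of \(n\) independent nonnegative random variables, each of mean one. An inequality of Feige \cite{Fei06} states that
\begin{equation}\label{eq:feige}
\Pp(S<n+\delta)\ge\min\left(\frac{\delta}{1+\delta},\frac1{13}\right)
\qquad(\delta>0).
\end{equation}
He used it to estimate the average degree of a graph. Bounds of this kind also give degree conditions for perfect matchings in hypergraphs; see \cite{MS26}.

Feige's conjecture was that the right constant in \eqref{eq:feige} is \(\frac1e\). After the improvements in \cite{HZZ10,Gar20,GHLL20}, the central case \(\delta=1\) was settled in July 2026 by Nie and Wei \cite{NW26} and by Fu, Han, Wang, Yan, Zhang, and Zhou \cite{FHW26}. Both papers contain the following theorem, for which we give a simpler proof.

\begin{theorem}\label{thm:main}
If \(X_1,\ldots,X_n\) are independent nonnegative random variables of mean one and \(0<\delta\le1\), then
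\[
\Pp\left(\sum_{i=1}^nX_i<n+\delta\right)\ge\delta\left(\frac{n}{n+\delta}\right)^n.
\]
\end{theorem}

At \(\delta=1\) the right side exceeds \(\frac1e\), and variables with values in \(\{0,n+1\}\) give equality.

The original proofs rest on two substantial results: the solution of Gaffke's conjecture by Vlassis and Thomas \cite{VT26}, and the extension of Gr\"unbaum's inequality by Letwin and Yaskin \cite{LY24}. Ling \cite{Lin26} then gave a self-contained proof of the stronger conjecture of Samuels. Han and Nie \cite{HN26} refined this result, and Milojevi\'c and Sudakov \cite{MS26}, following a simplification due to Han, gave a short version for equal means. Theirs is the simplest earlier proof that we know.

The last three proofs all track the quantity
\[
r=\E\left(n+\delta-S\mid S<n+\delta\right)
\]
and repeatedly lower one of the variables in such a way that \(r\) does not decrease. The main step is to find a variable for which this is possible. It is selected through a covariance identity under the conditioned law, which requires either a reduction to two-point distributions \cite{Lin26,MS26} or an integral representation and a possibly infinite sequence of truncations \cite{HN26}.

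Our proof does without this step. We allow a variable to be frozen at \emph{any} of its values, large or small. By averaging, every variable has a value that does not decrease \(r\), so no selection, covariance or reduction is needed. Freezing a variable at a large value moves the threshold for the remaining sum in the wrong direction. The new observation is that such moves cost nothing: by Jensen's inequality, it is enough to follow the running maximum of the thresholds.

Section~\ref{sec:2} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:3} is a supplement, in which the same thresholds give the sharp bound for all \(\delta>0\).

\subsection*{Acknowledgement}
The quantity \(r\), and the idea of keeping it from decreasing while variables are removed, are due to Ling \cite{Lin26}. An estimate of the type \eqref{eq:slope} below is used for the same purpose by Han and Nie \cite{HN26}. No result from the papers cited above is assumed in the proofs.

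\section{Proof of Theorem~\ref{thm:main}}\label{sec:2}

Fix independent nonnegative random variables \(X_1,\ldots,X_n\) of mean one, and fix \(\delta>0\). We write \(t_+=\max(t,0)\).

\begin{definition}[Functions \(F_k\) and \(G_k\)]
For \(0\le k\le n\) and \(x\in\mathbb R\), put
\[
T_k=\sum_{i=1}^k(X_i-1),\qquad F_k(x)=\Pp(T_k<x),\qquad G_k(x)=\E(x-T_k)_+.
\]
\end{definition}

The function \(G_k\) is convex, and it vanishes wherever \(F_k\) does. By independence,
\begin{equation}\label{eq:average}
F_k(x)=\E F_{k-1}(x+1-X_k),\qquad G_k(x)=\E G_{k-1}(x+1-X_k),
\end{equation}
so Jensen's inequality gives
\begin{equation}\label{eq:jensen}
x_+=G_0(x)\le G_1(x)\le\cdots\le G_n(x).
\end{equation}
For \(x\le y\) we have \((y-t)_+-(x-t)_+\le(y-x)\mathbf 1_{\{t<y\}}\), and hence
\begin{equation}\label{eq:slope}
G_k(y)-G_k(x)\le(y-x)F_k(y).
\end{equation}

The probability to be bounded is \(p=F_n(\delta)\). It is positive because \(G_n(\delta)\ge\delta\). Put \(r=G_n(\delta)/p\), so that \(rp\ge\delta\).

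\begin{lemma}\label{lem:thresholds}
There are real numbers \(y_0,\ldots,y_n\), with \(y_n=\delta\) and \(y_0\ge r\), such that
\[
G_k(y_k)\ge rF_k(y_k)>0\quad(0\le k\le n),\qquad y_{k-1}\le y_k+1\quad(1\le k\le n).
\]
\end{lemma}

\begin{proof}
The choice \(y_n=\delta\) works by the definition of \(r\). Given \(y_k\) with \(k\ge1\), let \(Y=y_k+1-X_k\), and note that \(Y\le y_k+1\). By \eqref{eq:average}, the event \(\{F_{k-1}(Y)>0\}\) has positive probability, and \(G_{k-1}(Y)-rF_{k-1}(Y)\) has nonnegative mean. This difference is zero outside the event, so it is nonnegative at some outcome in the event. Let \(y_{k-1}\) be the value of \(Y\) at that outcome. Finally, since \(T_0=0\), the condition \(G_0(y_0)\ge rF_0(y_0)>0\) says that \(y_0\ge r\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If \(r\le1\), then \(p\ge\delta\) and we are done. Assume \(r>1\), and set
\[
x_k=\min\bigl(\delta r,\ \max(y_k,\ldots,y_n)\bigr).
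\]
Since \(y_0\ge r\ge\delta r\), we have \(\delta=x_n\le\cdots\le x_0=\delta r\). Thus the increments \(d_k=x_{k-1}-x_k\) are nonnegative and have sum \(\delta(r-1)\). We claim that
\begin{equation}\label{eq:step}
G_{k-1}(x_{k-1})\le\left(1+\frac{d_k}{r-1}\right)G_k(x_k)\qquad(1\le k\le n).
\end{equation}

If \(d_k=0\), this is \eqref{eq:jensen}. If \(d_k>0\), then \(x_k<\delta r\), so \(x_k=\max(y_k,\ldots,y_n)\), and the increase comes from \(y_{k-1}\). Therefore
\begin{equation}\label{eq:order}
x_k<x_{k-1}\le y_{k-1}\le y_k+1\le x_k+1.
\end{equation}
Put \(q=F_{k-1}(y_{k-1})\). By \eqref{eq:slope}, \eqref{eq:order} and Lemma~\ref{lem:thresholds},
\[
G_{k-1}(x_k)\ge G_{k-1}(y_{k-1})-q\ge(r-1)q.
\]
Since \(F_{k-1}(x_{k-1})\le q\), a second use of \eqref{eq:slope} gives
\[
G_{k-1}(x_{k-1})\le G_{k-1}(x_k)+d_kq\le\left(1+\frac{d_k}{r-1}\right)G_{k-1}(x_k),
\]
and \eqref{eq:step} follows from \eqref{eq:jensen}.

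Applying \eqref{eq:step} for \(k=1,\ldots,n\) and then the AM--GM inequality, we obtain
\[
\delta r=G_0(x_0)\le G_n(\delta)\prod_{k=1}^n\left(1+\frac{d_k}{r-1}\right)\le rp\left(1+\frac{\delta}{n}\right)^n.
\]
Hence \(p\ge\delta\left(\frac{n}{n+\delta}\right)^n\).
\end{proof}

\section{The sharp bound for arbitrary \texorpdfstring{\(\delta\)}{delta}}\label{sec:3}

We stopped the running maximum at \(\delta r\) so that AM--GM would finish the proof. Stopping it at \(r\) instead gives the equal-means case of the product inequality of Han and Nie \cite[Section~2.4]{HN26}. We keep \(p\), \(r\) and \(y_0,\ldots,y_n\) from Section~\ref{sec:2}, where they were defined for every \(\delta>0\).

\begin{lemma}\label{lem:product}
There are \(d_1,\ldots,d_n\in[0,1]\) such that
\[
r=\delta+\sum_{k=1}^nd_k\qquad\text{and}\qquad p\ge\prod_{k=1}^n\left(1-\frac{d_k}{r}\right).
\]
\end{lemma}

\begin{proof}
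Set \(x_k=\min(r,\max(y_k,\ldots,y_n))\) and \(d_k=x_{k-1}-x_k\). Since \(r\ge rp\ge\delta\), we have \(\delta=x_n\le\cdots\le x_0=r\). As before, \eqref{eq:order} holds whenever \(d_k>0\). So the \(d_k\) lie in \([0,1]\) and have sum \(r-\delta\); in particular \(d_k<r\). We show by induction that
\[
G_k(x_k)\ge r\prod_{j=1}^k\left(1-\frac{d_j}{r}\right).
\]
This is an equality for \(k=0\), and for \(k=n\) it is the required bound.

Let \(k\ge1\). If \(d_k=0\), the step follows from \eqref{eq:jensen}. If \(x_{k-1}=r\), then \(d_j=0\) for all \(j<k\), and \eqref{eq:jensen} gives \(G_k(x_k)\ge x_k=r-d_k\). In the remaining case \(x_{k-1}=y_{k-1}\), so \eqref{eq:jensen}, \eqref{eq:slope} and Lemma~\ref{lem:thresholds} give
\[
G_k(x_k)\ge G_{k-1}(y_{k-1})-d_kF_{k-1}(y_{k-1})\ge\left(1-\frac{d_k}{r}\right)G_{k-1}(x_{k-1}).\qedhere
\]
\end{proof}

Minimizing the product recovers \cite[Corollary~1.3]{Lin26}. The use of concavity in \(1/r\) below is taken from \cite[Section~3]{HN26}.

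\begin{theorem}\label{thm:sharp}
If \(X_1,\ldots,X_n\) are independent nonnegative random variables of mean one and \(\delta>0\), then
\[
\Pp\left(\sum_{i=1}^nX_i<n+\delta\right)
\ge\min\left(\frac{\delta}{1+\delta},\left(1-\frac1{n+\delta}\right)^n\right)
\ge\min\left(\frac{\delta}{1+\delta},\frac1e\right).
\]
\end{theorem}

\begin{proof}
Regard the product in Lemma~\ref{lem:product} as a function on \([0,1]^n\), with \(r=\delta+\sum_kd_k\). When only \(d_j\) varies, \(c=r-d_j\) is constant, and the product equals
\[
cv\prod_{k\ne j}(1-d_kv),\qquad v=\frac1{c+d_j}.
\]
Its logarithm is concave in \(v\), so it is smallest at \(d_j=0\) or \(d_j=1\). The minimum over the cube is therefore attained at a vertex. As the origin gives the value \(1\), we get
\[
p\ge\min_{m\in\{1,\ldots,n\}}f(m),\qquad\text{where } f(t)=\left(1-\frac1{t+\delta}\right)^t.
\]
For real \(t\ge1\) and \(s=t+\delta\), expanding the logarithm yields
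\[
s(s-1)\frac{f'(t)}{f(t)}=s(s-1)\log\left(1-\frac1s\right)+s-\delta=\sum_{j=1}^\infty\frac{s^{1-j}}{j(j+1)}-\delta.
\]
The right side decreases in \(s\), so \(f'\) can change sign only from positive to negative. Hence \(f(m)\ge\min(f(1),f(N))\) whenever \(1\le m\le N\). Taking \(N=n\) proves the first inequality. Taking \(m=n\) and \(N\to\infty\) proves the second.
\end{proof}

The first inequality in Theorem~\ref{thm:sharp} cannot be improved. If \(m\) of the variables take values in \(\{0,m+\delta\}\) and the others equal \(1\), then the probability is exactly \(f(m)\), and the choices \(m=1\) and \(m=n\) give the two terms of the minimum.

\end{document}
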